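Claude

*Autonomous unpublished manuscript*

UDC 517.984

# Schur complements and the critical norm in Keller's problem for Dirac operators

## § 1. Introduction

**1.1.** Fix a dimension $d\ge2$, a mass $m>0$ and an exponent $p\in(d,\infty)$. Let $\sigma_1,\dots,\sigma_d$ be $N\times N$ matrices for which

$$\alpha_j=\begin{pmatrix}0&\sigma_j^*\\ \sigma_j&0\end{pmatrix},\qquad \beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$$

anticommute pairwise and have square $1$. Put $D=-i\sum\sigma_j\partial_j$ and $\mathcal D=-i\sum\alpha_j\partial_j$. By a *potential* we mean a nonnegative function $V\in L^p(\mathbb R^d)$. Its Dirac operator is the operator matrix

$$T_V=\mathcal D+m\beta-V=\begin{pmatrix}m-V&D^*\\ D&-m-V\end{pmatrix}.$$

Since $V$ is relatively compact, $T_V$ is self-adjoint on $H^1(\mathbb R^d,\mathbb C^{2N})$ and has discrete spectrum in the gap $(-m,m)$. The Dirac analogue of Keller's problem [1] concerns the quantities

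$$\varkappa(\lambda)=\inf\{\|V\|_p:\ \lambda\in\operatorname{spec}T_V\}\quad(|\lambda|<m),\qquad \varkappa_*=\lim_{\lambda\downarrow-m}\varkappa(\lambda).$$

The *critical norm* $\varkappa_*$ is the least strength of a potential able to carry an eigenvalue across the whole gap.

This problem was posed by Dolbeault, Gontier, Pizzichillo and Van Den Bosch [2]. They proved that optimal potentials exist inside the gap and computed the critical norm for $d=1$. For $d=2,3$ they obtained an upper bound from the radial potential

$$V_*(x)=\frac{p\mu}{\mu^2+|x|^2},\qquad \mu=\frac{p-d}{2m}.\tag{1}$$

Whether a nonradial potential can do better was left open, and with it the value of $\varkappa_*$. I know of no later determination of this value for any $d\ge2$ and $p\in(d,\infty)$. The recent papers [3] and [4] treat different extremal problems, for Lorentz scalar potentials and for Coulomb potentials of given charge.

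The purpose of this paper is to prove that, for all $d\ge2$ and $p\in(d,\infty)$,

$$\boxed{\ \varkappa_*^{\,p}=\|V_*\|_p^p=p^p\,\pi^{d/2}\Bigl(\frac{2m}{p-d}\Bigr)^{p-d}\frac{\Gamma(p-d/2)}{\Gamma(p)}\ }\tag{2}$$

and that the translates of $V_*$ are the only critical potentials. No symmetry is assumed.

**1.2.** The formulation in § 2 resembles that of Vladimirov's paper [5]. There an indefinite operator matrix is replaced by its Schur complement, viewed as a bounded form on a space of its own. The spectrum is then read off from the negative index of this form and its monotone dependence on the parameter. For Dirac operators such forms go back to [6]. We let the potential vary as well as the parameter, and describe $\varkappa(\lambda)$ as the radius of the largest ball of potentials on which the index vanishes.

Rearrangement does not apply to this problem, because $|D\varphi|$ does not dominate $|\nabla|\varphi||$. Instead we derive from the Schur complement two identities for an optimal potential. Together with a refined Kato inequality, they reduce the question without loss to a scalar inequality of Del Pino and Dolbeault [7].

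The combination of a refined Kato (or twistor) inequality with a sharp scalar inequality is known from the massless, conformally invariant case $p=d$; see Hijazi [8], Frank and Loss [9], and the classification of ground states in [10]. The new step is the exact treatment of the mass term in Proposition 3.2.1.

**1.3.** In § 2 we establish the variational principle for $\varkappa(\lambda)$. In § 3 we estimate its extremals. In § 4 we prove (2), the corresponding sharp inequality at the edge of the gap, and uniqueness. Two consequences are given in § 5.

## § 2. The Schur complement

**2.1.** We use the abbreviations

$$m_\pm=m\pm\lambda,\qquad q=\frac{2p}{p+1},\qquad q'=\frac{2p}{p-1},\qquad \nu=1-\frac dp .$$

The pointwise scalar product is $\langle\cdot,\cdot\rangle$, and $(\cdot,\cdot)$ is its integral over $\mathbb R^d$. Spinors are split as $\Psi=(\varphi,\chi)$ according to the blocks of $\beta$. Hölder's inequality gives

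$$\|V\Psi\|_q^2\le\|V\|_p\int V|\Psi|^2.\tag{3}$$

The equation $(T_V-\lambda)\Psi=0$ reads

$$D\varphi=(V+m_+)\chi,\qquad D^*\chi=(V-m_-)\varphi .\tag{4}$$

The Schur complement of the lower right entry of $T_V-\lambda$ has the quadratic form

$$\mathfrak s_{V,\lambda}[\varphi]=\int\Bigl(\frac{|D\varphi|^2}{V+m_+}+(m_--V)|\varphi|^2\Bigr).$$

For $|\lambda|<m$ we consider it on $H^1$. For $\lambda=-m$ its domain consists of all $\varphi\in L^2$ such that $D\varphi=V\chi$ for a measurable $\chi$ with $\int V|\chi|^2<\infty$. The first term then means $\int V|\chi|^2$. For fixed $\varphi\ne0$ the form is strictly decreasing in $\lambda$.

For $|\lambda|<m$, the free resolvent

$$R_\lambda=(T_0-\lambda)^{-1}=(T_0+\lambda)(-\Delta+m^2-\lambda^2)^{-1}$$

is a convolution operator. Its kernel is $O(|x|^{1-d})$ at the origin and decays exponentially, so it lies in $L^s$ for $1\le s<d/(d-1)$. Young's inequality with $s=p/(p-1)$ shows that $R_\lambda:L^q\to L^{q'}$ is bounded and is a norm limit of convolutions with $C_c^\infty$ kernels. Hence it maps weakly convergent sequences in $L^q$ to sequences convergent in $L^{q'}_{\rm loc}$. Set

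$$C(\lambda)=\sup_{\|f\|_q=1}(R_\lambda f,f)<\infty .$$

Testing with $f=(f_+,0)$ shows that $C(\lambda)>0$.

**2.1.1.** *For $|\lambda|<m$ and $f=(f_+,f_-)\in L^2$ one has*

$$(R_\lambda f,f)=\max_{\varphi\in H^1}\Bigl[2\operatorname{Re}(f_+,\varphi)-m_-\|\varphi\|_2^2-\frac1{m_+}\|D\varphi-f_-\|_2^2\Bigr].$$

Proof. Let $(\varphi_0,\chi_0)=R_\lambda f$, so that $m_-\varphi_0+D^*\chi_0=f_+$ and $D\varphi_0-m_+\chi_0=f_-$. For $\varphi=\varphi_0+h$ the bracket equals

$$(R_\lambda f,f)-m_-\|h\|_2^2-m_+^{-1}\|Dh\|_2^2.\qquad\square$$

**2.1.2.** *Let $|\lambda|<m$, $\varphi\in H^1$, $\chi=D\varphi/(V+m_+)$ and $\Psi=(\varphi,\chi)$. Then*

$$\mathfrak s_{V,\lambda}[\varphi]\ \ge\ \int V|\Psi|^2-(R_\lambda V\Psi,V\Psi)\ \ge\ \bigl(1-C(\lambda)\|V\|_p\bigr)\int V|\Psi|^2 .$$

Proof. The function $f=V\Psi$ belongs to $L^2\cap L^q$, and $D\varphi-f_-=m_+\chi$. The bracket in 2.1.1 therefore equals $\int V|\Psi|^2-\mathfrak s_{V,\lambda}[\varphi]$. This is the first inequality. The second follows from (3). $\square$

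**2.2.** Optimal potentials are tied to their eigenfunctions by the relation

$$|\Psi|^2=V^{p-1}.\tag{5}$$

Note that (5) implies $\Psi\in L^{q'}$ and $V\Psi\in L^q$.

**2.2.1.** *Let $\lambda\in[-m,m)$, and let a potential $V$ and a spinor $\Psi$ satisfy (5) and, in the sense of distributions, (4). If $\lambda=-m$, assume also that $\varphi\in L^2$. Then $V$ is bounded, $\nabla\Psi\in L^2$, and*

$$\|\nabla\Psi\|_2=\|\mathcal D\Psi\|_2,\qquad \mathfrak s_{V,\lambda}[\varphi]=0 .$$

*If $\lambda>-m$, then $\Psi\in H^1$.*

Proof. Since $T_0$ is injective on tempered distributions, $\Psi=R_0(V\Psi)+\lambda R_0\Psi$. Fix $0<\delta<1/d-1/p$. By the inequalities of Hölder and Young, $\Psi\in L^r$ with $r\ge q'$ implies $\Psi\in L^{\tilde r}$ with $1/\tilde r=\max(1/r-\delta,0)$. After finitely many steps we get $\Psi\in L^\infty$. So $V$ is bounded and $V\Psi\in L^2$.

If $\lambda>-m$, then $\Psi=R_\lambda(V\Psi)\in H^1$, and both identities follow by integration by parts.

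If $\lambda=-m$, then $\mathcal D\Psi=V\Psi-2m(\varphi,0)\in L^2$. Let $\eta_R(x)=\eta(x/R)$, where $\eta\in C_c^\infty$ is real and equals $1$ near the origin. By Hölder's inequality,

$$\bigl\||\nabla\eta_R|\Psi\bigr\|_2\le cR^{-1+d/(2p)}\|\Psi\|_{q'}\to0\qquad(R\to\infty).$$

We have $\eta_R\Psi\in H^1$. It remains to pass to the limit in

$$\|\nabla(\eta_R\Psi)\|_2=\|\mathcal D(\eta_R\Psi)\|_2,\qquad (\chi,D(\eta_R\varphi))=((V-2m)\varphi,\eta_R\varphi).\qquad\square$$

The next statement is the existence result of [2]. We include a short proof.

**2.2.2.** *For $|\lambda|<m$ there are a potential $V$ with $\|V\|_p=1/C(\lambda)$ and a spinor $\Psi\in H^1$ satisfying (4) and (5).*

Proof. Write $C=C(\lambda)$. The $C^1$ functional $C\|f\|_q^2-(R_\lambda f,f)$ is nonnegative on $L^q$ and has infimum $0$ on the unit sphere. Ekeland's variational principle [11] yields a sequence with

$$\|f_j\|_q\to1,\qquad (R_\lambda f_j,f_j)\to C,\qquad R_\lambda f_j-C|f_j|^{q-2}f_j\to0\ \text{ in }L^{q'}.$$

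Choose a kernel $k\in C_c^\infty$ whose convolution operator is within $C/2$ of $R_\lambda$. Then $\liminf\|k*f_j\|_{q'}\ge C/2$, while $k*f_j$ is bounded in $L^q$. Hence $\liminf\|k*f_j\|_\infty>0$. After translations and passage to a subsequence, $f_j$ converges weakly to some $f$ with $(k*f)(0)\neq0$.

Now $R_\lambda f_j\to R_\lambda f$ in $L^{q'}_{\rm loc}$. Consequently $f_j\to f$ in $L^q_{\rm loc}$, and $R_\lambda f=C|f|^{q-2}f$. This gives $C\|f\|_q^q\le C\|f\|_q^2$. Since $q<2$ and $0<\|f\|_q\le1$, we obtain $\|f\|_q=1$. The functions

$$V=C^{-1}|f|^{2-q},\qquad \Psi=C^{-(p+1)/2}R_\lambda f$$

have the required properties [2.2.1]. $\square$

**2.2.3.** *For $|\lambda|<m$ one has $\varkappa(\lambda)=1/C(\lambda)$. The form $\mathfrak s_{V,\lambda}$ is nonnegative whenever $\|V\|_p\le\varkappa(\lambda)$. The function $\varkappa$ is strictly decreasing.*

Proof. An eigenvector of $T_V$ at the point $\lambda$ has $\varphi\ne0$ and $\mathfrak s_{V,\lambda}[\varphi]=0$, and hence $\int V|\Psi|^2>0$. So $C(\lambda)\|V\|_p\ge1$ [2.1.2], and equality is attained [2.2.2]. The second assertion now follows from 2.1.2.

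Finally, take the pair from 2.2.2 and let $\lambda<\lambda'<m$. Then $\mathfrak s_{V,\lambda'}[\varphi]<0$, so $\varkappa(\lambda')<\|V\|_p=\varkappa(\lambda)$. $\square$

**2.3.** As an example, take the potential (1) and the spinor

$$\Psi_*=(\varphi_*,\chi_*)=(\mu^2+|x|^2)^{-p/2}\Bigl(\mu\xi,\ i\sum x_j\sigma_j\xi\Bigr),\qquad \xi\in\mathbb C^N,\quad|\xi|^2=(p\mu)^{p-1}.\tag{6}$$

Differentiation gives $D\varphi_*=V_*\chi_*$ and $D^*\chi_*=\bigl(V_*-(p-d)/\mu\bigr)\varphi_*$. Thus (4) and (5) hold with $\lambda=-m$, and $\mathfrak s_{V_*,-m}[\varphi_*]=0$ [2.2.1]. It follows that

$$\mathfrak s_{V_*,\lambda}[\varphi_*]<0\qquad(|\lambda|<m).\tag{7}$$

By 2.2.3 the limit $\varkappa_*$ exists and satisfies

$$0<\varkappa_*\le\|V_*\|_p.\tag{8}$$

## § 3. Extremal pairs

**3.1.** Let $\lambda\in[-m,m)$. We call $(V,\Psi)$, with $V\ne0$, an *extremal pair at the level $\lambda$* if the following conditions hold.

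1°. The hypotheses of 2.2.1 are satisfied.

2°. The form $\mathfrak s_{W,\lambda}$ is nonnegative for every potential $W$ with $\|W\|_p\le\|V\|_p$.

The pairs constructed in 2.2.2 are extremal [2.2.3]. For an extremal pair we put

$$\rho=|\Psi|=V^{(p-1)/2},\qquad M_s=\int V^s,\qquad G=\Bigl(\frac p{p-1}\Bigr)^2\int|\nabla\rho|^2,$$

$$J_\varphi=m_-\int|\varphi|^2,\qquad J_\chi=m_+\int|\chi|^2,\qquad K=m_+J_\varphi+m_-J_\chi .$$

At $\lambda=-m$ we set $J_\chi=0$, so that $K=0$. Inside the gap, $K=m_+m_-\int|\Psi|^2$.

**3.1.1.** *Every extremal pair satisfies*

$$\int V|\varphi|^2=\frac{1-\nu}2M_p+J_\varphi,\qquad \int V|\chi|^2=\frac{1-\nu}2M_p-J_\chi,\qquad J_\varphi-J_\chi=\nu M_p .$$

Proof. Put $V_s(x)=s^{d/p}V(sx)$ and $\varphi_s(x)=\varphi(sx)$. Since $\|V_s\|_p=\|V\|_p$, the function

$$s\mapsto s^d\,\mathfrak s_{V_s,\lambda}[\varphi_s]=\int\Bigl(\frac{s^2(V+m_+)^2}{s^{d/p}V+m_+}|\chi|^2+(m_--s^{d/p}V)|\varphi|^2\Bigr)$$

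is nonnegative. It vanishes at $s=1$ [2.2.1], and therefore so does its derivative. These two facts read

$$\int(V-m_-)|\varphi|^2=\int(V+m_+)|\chi|^2=\frac d{2p}\int V|\Psi|^2 .$$

As $\int V|\Psi|^2=M_p$, we have the first two identities. Their sum gives the third. $\square$

**3.1.2.** *For the pairs constructed in 2.2.2, $K/M_p\to0$ as $\lambda\downarrow-m$.*

Proof. Let $\lambda<0$, $\lambda'=\lambda+m_+$ and $\theta=\varkappa(\lambda')/\varkappa(\lambda)\in(0,1)$. By 2.2.3,

$$0\le\mathfrak s_{\theta V,\lambda'}[\varphi]-\mathfrak s_{V,\lambda}[\varphi]=\int\bigl((1-\theta)V-m_+\bigr)\Bigl(|\varphi|^2+\frac{V+m_+}{\theta V+2m_+}|\chi|^2\Bigr).$$

The fraction lies between $1/2$ and $1/\theta$. Hence

$$m_+\int|\Psi|^2\le2(\theta^{-1}-1)M_p.$$

By (8), $\theta\to1$ as $\lambda\downarrow-m$. $\square$

**3.2.** The following estimate removes the spinor structure from the problem.

**3.2.1.** *Every extremal pair satisfies*

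$$G\le M_{p+1}+2\lambda M_p-\frac{p(p-d-1)}{(p-d)(p-1)}\,K.\tag{9}$$

*If $\lambda=-m$ and equality holds, then $|\varphi|^2=\mu V^p/p$ almost everywhere.*

Proof. On the set $\{\rho>0\}$ define real functions $\tau_0$ and $\tau=(\tau_1,\dots,\tau_d)$ by

$$\rho^2\tau_0=\langle\beta\Psi,\Psi\rangle,\qquad \rho^2\tau_j=\langle i\alpha_j\beta\Psi,\Psi\rangle,$$

and set them equal to zero elsewhere. The matrices $\beta,i\alpha_1\beta,\dots,i\alpha_d\beta$ are Hermitian, anticommute and have square $1$. A real linear combination of them has norm equal to the length of its coefficient vector. Therefore

$$\tau_0^2+|\tau|^2\le1.\tag{10}$$

We first apply the standard argument for the refined Kato inequality (cf. [12]). Put $Q_j=\partial_j\Psi-\frac id\alpha_j\mathcal D\Psi$. Then

$$\sum\alpha_jQ_j=0,\qquad \sum|Q_j|^2=|\nabla\Psi|^2-\frac1d|\mathcal D\Psi|^2 .$$

The first relation gives $|Q_1|^2\le(d-1)\sum_{j>1}|Q_j|^2$. The same holds in every orthonormal frame, so

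$$\Bigl|\sum e_jQ_j\Bigr|^2\le\frac{d-1}d\sum|Q_j|^2$$

for each unit vector $e\in\mathbb R^d$. Since $\mathcal D\Psi=(V+\lambda-m\beta)\Psi$ and $i\alpha_j$ is skew-Hermitian,

$$\operatorname{Re}\langle Q_j,\Psi\rangle=\rho\Bigl(\partial_j\rho+\frac md\rho\tau_j\Bigr).$$

Thus $|\nabla\rho+\frac md\rho\tau|^2\le\frac{d-1}d\sum|Q_j|^2$ almost everywhere. On $\{\rho=0\}$ this holds because $\nabla\rho=0$ almost everywhere there. Integrating, and using $\|\nabla\Psi\|_2=\|\mathcal D\Psi\|_2$ and the triangle inequality, we find

$$d\,\|\nabla\rho\|_2\le(d-1)\|\mathcal D\Psi\|_2+m\|\rho\tau\|_2.\tag{11}$$

Both terms on the right are controlled by one quadratic polynomial,

$$P(s)=\int|(sV+\lambda-m\beta)\Psi|^2=\int\rho^2\bigl[(sV+\lambda-m\tau_0)^2+m^2(1-\tau_0^2)\bigr].$$

Indeed, $\|\mathcal D\Psi\|_2^2=P(1)$, and (10) gives

$$m^2\|\rho\tau\|_2^2\le P(\nu)-\int\rho^2(\nu V+\lambda-m\tau_0)^2.\tag{12}$$

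To compute $P$, put $B=m_-J_\varphi+m_+J_\chi$. By 3.1.1 we have $B=K-2\lambda\nu M_p$ and

$$\begin{aligned}P(s)&=\int\bigl[(sV-m_-)^2|\varphi|^2+(sV+m_+)^2|\chi|^2\bigr]\\&=s^2M_{p+1}+2s\bigl[\lambda(1-\nu)M_p-B\bigr]+B.\end{aligned}$$

In particular,

$$P(1)=M_{p+1}+2\lambda M_p-K,\qquad P(\nu)=\nu^2P(1)+(1-\nu)^2K.\tag{13}$$

By (11), (12) and the Cauchy–Schwarz inequality,

$$d^2\|\nabla\rho\|_2^2\le\Bigl[(d-1)\sqrt{P(1)}+\sqrt{P(\nu)}\Bigr]^2\le(d-1+\nu)\Bigl[(d-1)P(1)+\frac{P(\nu)}\nu\Bigr].$$

Insert (13) and use $d-1+\nu=d(p-1)/p$. The result is

$$G\le P(1)+\frac{d}{(p-d)(p-1)}K .$$

This is (9), because $(p-d)(p-1)-d=p(p-d-1)$.

Equality forces the last integral in (12) to vanish. For $\lambda=-m$ this means $m(1+\tau_0)=\nu V$ on $\{\rho>0\}$. Then

$$|\varphi|^2=\frac{\rho^2(1+\tau_0)}2=\frac{\nu V^p}{2m}=\frac{\mu V^p}p.\qquad\square$$

**3.3.** We now use the following theorem of Del Pino and Dolbeault.

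**3.3.1.** [7, Theorem 1] *Let $d\ge2$ and $r>1$, with $r\le d/(d-2)$ if $d\ge3$. For $w\in L^{r+1}\cap L^{2r}$ with $\nabla w\in L^2$ one has*

$$\|w\|_{2r}\le A\,\|\nabla w\|_2^{\vartheta}\,\|w\|_{r+1}^{1-\vartheta},\qquad \vartheta=\frac{d(r-1)}{r\,(d+2-(d-2)r)} .$$

*With the best constant $A$, equality holds exactly for the constant multiples of $(c^2+|x-x_0|^2)^{-1/(r-1)}$, where $c>0$ and $x_0\in\mathbb R^d$.*

Let $M_p^*$, $M_{p+1}^*$ and $G^*$ be the values of $M_p$, $M_{p+1}$ and $G$ for $V=V_*$.

**3.3.2.** *Every extremal pair satisfies*

$$M_{p+1}\le G+2mM_p\bigl(M_p/M_p^*\bigr)^{1/(p-d)}.\tag{14}$$

*If $M_p=M_p^*$ and equality holds, then $V$ is a translate of $V_*$.*

Proof. We have

$$\int(1+|x|^2)^{-s}dx=\pi^{d/2}\frac{\Gamma(s-d/2)}{\Gamma(s)},\qquad \frac{p^2|x|^2}{(\mu^2+|x|^2)^2}=\frac p\mu V_*-V_*^2 .$$

Hence $M_p^*$ is the right side of (2), and

$$M_{p+1}^*=\frac{2p-d}{2\mu}M_p^*,\qquad G^*=\frac p\mu M_p^*-M_{p+1}^*=\frac d{2\mu}M_p^* .$$

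With $a=d/(2p-d)\in(0,1)$, these relations become

$$G^*=aM_{p+1}^*,\qquad 2mM_p^*=(1-a)M_{p+1}^*.$$

Apply 3.3.1 to $w=\rho$ with $r=(p+1)/(p-1)$. This exponent is admissible, and $V_*^{(p-1)/2}$ is an optimizer. Writing $b=1+1/(p-d)$, we obtain

$$\frac{M_{p+1}}{M_{p+1}^*}\le\Bigl(\frac G{G^*}\Bigr)^{a}\Bigl(\frac{M_p}{M_p^*}\Bigr)^{(1-a)b}\le a\,\frac G{G^*}+(1-a)\Bigl(\frac{M_p}{M_p^*}\Bigr)^{b}.$$

Multiplication by $M_{p+1}^*$ gives (14).

Suppose that equality holds and $M_p=M_p^*$. Equality in the second step gives $G=G^*$, and so $M_{p+1}=M_{p+1}^*$. Equality in the first step gives $V=h\,(1+|x-x_0|^2/c^2)^{-1}$ for some $h,c>0$. The ratio $M_{p+1}/M_p$ determines $h$, and $M_p$ then determines $c$. Hence $V=V_*(\cdot-x_0)$. $\square$

## § 4. The critical norm

**4.1.** Apply (9) and (14) to the pair constructed in 2.2.2, for which $M_p=\varkappa(\lambda)^p$. The terms $G$ and $M_{p+1}$ cancel, leaving

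$$2m\Bigl(\frac{\varkappa(\lambda)}{\|V_*\|_p}\Bigr)^{p/(p-d)}\ge-2\lambda+\frac{p(p-d-1)}{(p-d)(p-1)}\cdot\frac K{M_p}.\tag{15}$$

**4.1.1.** *For all $d\ge2$ and $p\in(d,\infty)$, the critical norm is given by (2).*

Proof. Let $\lambda\downarrow-m$ in (15). By 3.1.2 we get $\varkappa_*\ge\|V_*\|_p$. The reverse inequality is (8). $\square$

**4.2.** At the edge of the gap this result becomes a sharp inequality of Hardy–Dirac type.

**4.2.1.** *Let $\|V\|_p\le\varkappa_*$. Then every $\varphi$ in the domain of $\mathfrak s_{V,-m}$ satisfies*

$$\int V|\varphi|^2\le\int\frac{|D\varphi|^2}V+2m\int|\varphi|^2.\tag{16}$$

*For $\varphi\ne0$, equality holds if and only if*

$$V(x)=V_*(x-x_0),\qquad \varphi(x)=(\mu^2+|x-x_0|^2)^{-p/2}\xi$$

*with $x_0\in\mathbb R^d$ and $\xi\in\mathbb C^N\setminus\{0\}$.*

Proof. Let $\varphi\in H^1$ with $D\varphi\in L^q$, and let $g\in L^2\cap L^q$. Apply 2.1.1 to $f=(g,D\varphi)$ and let $\lambda\downarrow-m$. This gives

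$$2\operatorname{Re}\int\langle g,\varphi\rangle-2m\|\varphi\|_2^2\le\varkappa_*^{-1}\|f\|_q^2,\qquad f=(g,D\varphi).\tag{17}$$

By mollification, (17) extends to all $\varphi\in L^2$ with $D\varphi\in L^q$. By duality such $\varphi$ belong to $L^{q'}$, and (17) then holds for all $g\in L^q$.

Now let $\varphi$ be in the domain of the form. Write $D\varphi=V\chi$ with $\chi=0$ on $\{V=0\}$. Put $\Psi=(\varphi,\chi)$ and $g=V\varphi$, so that $f=V\Psi$. From (17) and (3),

$$\int V|\Psi|^2-\mathfrak s_{V,-m}[\varphi]\le\frac{\|f\|_q^2}{\varkappa_*}\le\frac{\|V\|_p}{\varkappa_*}\int V|\Psi|^2.\tag{18}$$

This proves (16). The listed pairs give equality by 2.3.

Conversely, suppose that $\varphi\ne0$ and $\mathfrak s_{V,-m}[\varphi]=0$. Then $\int V|\Psi|^2>0$. So $\|V\|_p=\varkappa_*$, and both steps of (18) are equalities. Equality in Hölder's inequality gives $V|\Psi|^2=V^p$, after $\Psi$ is multiplied by a constant. Hence $|f|^{2-q}=V$ and $\|f\|_q^{2-q}=\varkappa_*$. The derivative of $\varkappa_*^{-1}\|\cdot\|_q^2$ at $f$ is therefore the functional $2\operatorname{Re}(1_{\{V>0\}}\Psi,\,\cdot\,)$.

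Since (17) is an equality, the first variations of its two sides agree. Variation in $g$ gives $\varphi=0$ on $\{V=0\}$, so (5) holds. Variation in $\varphi$ along $C_c^\infty$ gives $D^*\chi=(V-2m)\varphi$. In view of (16), the pair $(V,\Psi)$ is thus extremal at the level $-m$. Moreover $M_p=M_p^*$ [4.1.1].

Inequalities (9) and (14) now read

$$G\le M_{p+1}-2mM_p\le G,$$

so both are equalities. After a translation, $V=V_*$ [3.3.2]. Also $|\varphi|=|\varphi_*|$ [3.2.1], and then $|\chi|=|\chi_*|$ by (5). Since $\varphi\in H^1$,

$$\|\nabla\varphi\|_2=\|D\varphi\|_2=\|V_*\chi_*\|_2=\|\nabla\varphi_*\|_2=\bigl\|\nabla|\varphi|\bigr\|_2 .$$

The function $|\varphi|$ is smooth and positive, and

$$|\nabla\varphi|^2=\bigl|\nabla|\varphi|\bigr|^2+|\varphi|^2\bigl|\nabla(\varphi/|\varphi|)\bigr|^2.$$

Hence $\varphi/|\varphi|$ is constant. $\square$

**4.3.** Uniqueness can also be stated in terms of the spectrum alone.

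**4.3.1.** *Let $\|V\|_p\le\varkappa_*$. If $V$ is a translate of $V_*$, then every point of $(-m,m)$ is an eigenvalue of $T_{tV}$ for some $t\in(0,1)$. Otherwise there is $\delta>0$ such that none of the operators $T_{tV}$, $0\le t\le1$, has spectrum in $(-m,-m+\delta)$.*

Proof. Let $V=V_*$ and $|\lambda|<m$. By (7) and 2.1.2, the compact self-adjoint operator $\sqrt V R_\lambda\sqrt V$ has an eigenvalue $1/t>1$. If $h$ is a corresponding eigenvector, then $R_\lambda\sqrt Vh$ is an eigenvector of $T_{tV}$ at the point $\lambda$.

Conversely, suppose that $T_{t_jV}\Psi_j=\lambda_j\Psi_j$, where $\Psi_j\ne0$, $t_j\le1$ and $\lambda_j\downarrow-m$. From $t_j\|V\|_p\ge\varkappa(\lambda_j)$ we get $t_j\to1$. Normalize by $\int V|\varphi_j|^2=1$. The vanishing of the Schur form means that

$$t_j\int V|\chi_j|^2+(m+\lambda_j)\|\chi_j\|_2^2+(m-\lambda_j)\|\varphi_j\|_2^2=t_j.\tag{19}$$

Along a subsequence, $\varphi_j\rightharpoonup\varphi$ and $\sqrt V\chi_j\rightharpoonup h$ in $L^2$. In the decomposition

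$$D\varphi_j=t_jV\chi_j+(m+\lambda_j)\chi_j,$$

the first term is bounded in $L^q$ and the second tends to zero in $L^2$. Hence $D\varphi=\sqrt Vh$.

Next, $(\varphi_j,0)=R_0(m\varphi_j,D\varphi_j)$. The operator $R_0$ maps both $L^q$ and $L^2$ boundedly into $L^{q'}$ and compactly into $L^{q'}_{\rm loc}$. So $\varphi_j$ is bounded in $L^{q'}$ and converges to $\varphi$ in $L^{q'}_{\rm loc}$. Since $V\in L^p$, it follows that $\int V|\varphi|^2=1$.

Lower semicontinuity in (19) now gives $\mathfrak s_{V,-m}[\varphi]\le0$. By 4.2.1, $V$ is a translate of $V_*$. $\square$

## § 5. Further consequences

**5.1.** For $p\ge d+1$ the last term in (15) is nonnegative. This gives an explicit estimate inside the gap.

**5.1.1.** *Let $p\ge d+1$. Every eigenvalue $\lambda\in(-m,m)$ of $T_V$ satisfies*

$$\lambda+m\ge\frac{2m(p-1)}{p+d-1}\Bigl[1-\Bigl(\frac{\|V\|_p}{\varkappa_*}\Bigr)^{p/(p-d)}\Bigr].$$

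Proof. By 3.1.1, the pair used in (15) has $K\ge m_+J_\varphi\ge m_+\nu M_p$. The right side of (15) is therefore at least

$$2m-2m_++\frac{p-d-1}{p-1}\,m_+=2m-\frac{p+d-1}{p-1}\,m_+ .$$

It remains to use $\|V\|_p\ge\varkappa(\lambda)$ and 4.1.1. $\square$

For $p=d+1$ the mass drops out. In particular,

$$\lambda\ge-\frac1{27\pi}\int_{\mathbb R^2}V^3\quad(d=2),\qquad \lambda\ge-\frac1{64\pi^2}\int_{\mathbb R^3}V^4\quad(d=3).$$

Both constants are optimal, by the first assertion of 4.3.1.

**5.2.** The same results identify the ground states of the nonlinear Dirac equation

$$\mathcal D\Psi+m(\beta+1)\Psi=|\Psi|^{2/(p-1)}\Psi.\tag{20}$$

**5.2.1.** *Every nonzero distributional solution $\Psi\in L^{q'}$ of (20) with upper component in $L^2$ satisfies $\int|\Psi|^{q'}\ge\varkappa_*^p$. Equality holds exactly for the translates of the spinors (6).*

Proof. Put $V=|\Psi|^{2/(p-1)}$, so that $\int|\Psi|^{q'}=\|V\|_p^p$. Then $\varphi\ne0$ and $\mathfrak s_{V,-m}[\varphi]=0$ [2.2.1]. If $\|V\|_p\le\varkappa_*$, the equality statement of 4.2.1 gives the form of $V$ and $\varphi$. Relations (4) and (5) then determine $\chi$ and the normalization. $\square$

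**5.3.** As $p\downarrow d$, the constant $\varkappa_*$ tends to the mass-independent value $\frac d2|\mathbb S^d|^{1/d}$ of the conformally invariant problem. As $p\to\infty$, it tends to the width $2m$ of the gap.

The argument proves radial symmetry of the optimal potential at the critical level $\lambda=-m$ only. The corresponding question of [2] for levels inside the gap is not settled here.
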